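# Outgoing solitons determine the perturbed KdV equation to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The collision of any number of solitons is analyzed for an arbitrary perturbation of the KdV equation, integrable or not. In every order, the solution resolves into solitary waves with shifted wave numbers and positions, and a wake that is exponentially small along their lines. The position shifts are the amplitudes of the inelastically generated solitons and anti-solitons. The outgoing waves also determine the equation: two equations are related by a local change of variable if and only if the fastest soliton leaves every collision on the same trajectory in both. For two solitons, the second-order contribution of the obstacle to integrability is found in closed form.

&nbsp;

With corrections of all orders retained, the KdV equation reads

$$w_t=K(w)+\sum_{n\ge1}\varepsilon^nP_n(w),\qquad K=6ww_1+w_3\qquad(w_p\equiv\partial_x^pw).\tag{1}$$

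Here $P_n$ is any real differential polynomial of weight $2n+5$, the weight of $w_p$ being $p+2$. The first two are written as

$$\begin{aligned}P_1={}&30\alpha_1w^2w_1+10\alpha_2ww_3+20\alpha_3w_1w_2+\alpha_4w_5,\\ P_2={}&140\beta_1w^3w_1+70\beta_2w^2w_3+280\beta_3ww_1w_2+14\beta_4ww_5\\&+70\beta_5w_1^3+42\beta_6w_1w_4+70\beta_7w_2w_3+\beta_8w_7 .\end{aligned}\tag{2}$$

Eq. (1) is a formal series, and so are its solutions. All statements below concern the coefficients of these series. Convergence in $\varepsilon$ is not claimed.

Through $O(\varepsilon)$, Kodama's transformation [1, 2] reduces Eq. (1) to a Normal Form in the KdV hierarchy. It contains a nonlocal term $a_3u_1\int_{-\infty}^xu$, with $a_3=-\frac{10}3(\alpha_2-\alpha_4)$, which modifies the phase shifts [2, 3]. The reduction extends through $O(\varepsilon^2)$ exactly when the obstacle

$$\begin{aligned}\mu={}&\tfrac53\left(3\alpha_1\alpha_2+4\alpha_2^2-18\alpha_1\alpha_3+60\alpha_2\alpha_3-24\alpha_3^2+18\alpha_1\alpha_4-67\alpha_2\alpha_4+24\alpha_4^2\right)\\&+7\left(3\beta_1-4\beta_2-18\beta_3+17\beta_4+12\beta_5-18\beta_6+12\beta_7-4\beta_8\right)\end{aligned}\tag{3}$$

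vanishes. This is also the condition for the fourth conservation law to survive through $O(\varepsilon^2)$ ([2], Proposition 3.1 and Lemma 5.1, where the obstacle is $20\mu$). The second-order phase shifts produced by the transformation are given in [2, 4]. For $\mu\ne0$, Hiraoka and Kodama [2] found radiation, a new soliton and changes in the soliton parameters.

Zarmi [5] separated the solution into an elastic component, which is a local function of a multiple-soliton solution $u$, and an inelastic component. In first order, the primitive $\omega$ of the latter obeys

$$\omega_t=6u\omega_x+\omega_{xxx}+R .\tag{4}$$

The driving term $R$ is a multiple of $R_0=u^3-u_1^2+uu_2$, which vanishes on single solitons. For two solitons, he found numerically that $\omega$ tends to a soliton and an anti-soliton. In second order, with $R=uR_0$, he observed such a pair together with a dispersive wave [6]. For generalized KdV equations, collisions of exact solutions have been described rigorously when one soliton is much smaller than the other [7, 8].

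The present paper proves the resolution into solitary waves in all orders, for any number of solitons and with no condition on the $P_n$. It then solves the inverse problem of recovering Eq. (1) from the outgoing waves. (For the nonlinear Schrödinger equation, a related recovery from the scattering of small dispersive waves is given in [9].)

Some notation is needed. A *local transformation* is a substitution

$$\tilde w=w+\sum_{n\ge1}\varepsilon^nQ_n(w),\tag{5}$$

where $Q_n$ is a differential polynomial of weight $2n+2$. These substitutions form a group and preserve the form of Eq. (1).

Let $\varphi(k;z)=2k^2\operatorname{sech}^2kz$ and $\kappa=4k^2$, and let $c_n$ be the coefficient of $w_{2n+3}$ in $P_n$. Define

$$v(k)=\kappa+\sum_{n\ge1}\varepsilon^nc_n\kappa^{n+1},\qquad S(k,\xi)=\sum_{j=1}^NW\big(k_j;\,x+v(k_j)t-\xi_j\big).\tag{6}$$

Here $W=\varphi+O(\varepsilon)$ is the even solitary wave of Eq. (1) with velocity $v$. It is constructed below.

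A function $f(t,x)$ belongs to the class $\mathcal R$ if, for some $b>0$, all sufficiently small $a>0$ and all $\ell\ge0$, the map $t\mapsto e^{-ax}f$ is continuous in $H^\ell$ and

$$\|e^{-ax}f\|_{H^\ell}\le Ce^{bt}\quad(t\le0),\qquad \|e^{-ax}f\|_{H^\ell}\le Ce^{a^2t}\quad(t\ge0).\tag{7}$$

The constant $C$ may depend on $a$ and $\ell$. For every $\delta>0$, such a function is exponentially small in $x\le-\delta t$ as $t\to+\infty$. That region contains all the soliton lines when $\delta$ is small. Fix also a smooth function $\chi(t)$, equal to 0 for $t\le0$ and to 1 for $t\ge1$. There are three results.

**(A)** *Let $u$ be the KdV solution with incoming solitons of wave numbers $0<k_1<\dots<k_N$ and positions $\xi_1,\dots,\xi_N$. There are unique power series $k_j^+=k_j+O(\varepsilon)$, $\xi_j^+$ and $r$, with every coefficient of $r$ in $\mathcal R$, such that*

$$w=(1-\chi)S(k,\xi)+\chi S(k^+,\xi^+)+r=u+O(\varepsilon)\tag{8}$$

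*solves Eq. (1).*

**(B)** *Two equations of the form (1) are related through $O(\varepsilon^n)$ by a local transformation if and only if the trajectory of the fastest outgoing soliton,*

$$X(t)=\xi_N^+-v(k_N^+)\,t,\tag{9}$$

*is the same for both through $O(\varepsilon^n)$, for all incoming data with $N\le n+3$. The transformation is unique through that order.*

**(C)** *Let $N=2$, $\Delta=k_2^2-k_1^2$, $\Lambda=\log\frac{k_2+k_1}{k_2-k_1}$ and $s_2=-s_1=1$, and let $l$ be the index other than $j$. Then $k_j^+=k_j+O(\varepsilon^3)$, and*

$$s_j(\xi_j^+-\xi_j)=-\Big(1-\tfrac85\varepsilon^2\mu\Delta^2\Big)\frac{\Lambda}{k_j}+4\varepsilon a_3k_l+\varepsilon^2\big(C_1k_lk_j^2+C_2k_l^3\big)+O(\varepsilon^3),\tag{10}$$

*where $C_1$ and $C_2$ depend only on the coefficients in Eq. (2).*

To see how (A) contains the picture of [5], let $U$ be the KdV $N$-soliton solution with velocities $v(k_j)$. The elastic component is the image of $U$ under a local transformation that takes $\varphi$ to $W$. It has the form (8), with $k^+=k$ and with the KdV outgoing positions $\xi^0$. Along the soliton lines, the inelastic component therefore tends exponentially to $S(k^+,\xi^+)-S(k,\xi^0)$. If only the positions are shifted in its lowest order, by $\delta\xi_j$, then its primitive is $-\sum_j\delta\xi_j\varphi_j$, where $\varphi_j$ is the $j$-th soliton. This is one soliton or anti-soliton on each line.

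The proof of (A) begins with the solitary wave, for which the argument is classical [10, 11]. One has $\varphi''=\kappa\varphi-3\varphi^2$ and $\varphi'^2=\kappa\varphi^2-2\varphi^3$. Suppose that, for $m<n$, the coefficient $W^{(m)}$ is a homogeneous polynomial of degree $m+1$ in $(\varphi,\kappa)$, divisible by $\varphi$.

Every term of Eq. (1) contains an odd number of derivatives. After one integration, the equation of order $n$ therefore states that $\mathcal HW^{(n)}$, with $\mathcal H=\kappa-6\varphi-\partial_z^2$, equals a homogeneous polynomial of degree $n+2$. The choice of $v$ in Eq. (6) makes this polynomial divisible by $\varphi^2$. Since

$$\mathcal H\varphi^j=(1-j^2)\kappa\varphi^j+(2j-3)(j+2)\varphi^{j+1},\tag{11}$$

the equation can be solved from the highest power downwards. The decaying kernel of $\mathcal H$ is spanned by the odd function $\varphi'$, so $W$ is the only even decaying series of velocity $v$. Moreover, $\varphi^{j-1}\partial_z^{2m}\varphi$ equals $\kappa^m\varphi^j$ plus higher powers of $\varphi$. Hence $W$ is the image of $\varphi$ under a local transformation.

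Next, write the $N$-soliton solution [12] as $u=2\partial_x^2\log\tau$, where $\tau=\sum_I\tau_I$ is a sum over the subsets $I$ of $\{1,\dots,N\}$ and

$$\tau_I=\prod_{\substack{i,j\in I\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2\prod_{j\in I}e^{2\theta_j},\qquad\theta_j=k_j(x+4k_j^2t)+\gamma_j .\tag{12}$$

The Jost solution of the Lax pair $\Psi_{xx}+u\Psi=\lambda^2\Psi$, $\Psi_t=(4\lambda^2+2u)\Psi_x-u_x\Psi$ is

$$\Psi(\lambda)=e^{\lambda x+4\lambda^3t}p(\lambda),\qquad p(\lambda)=\sum_I\frac{\tau_I}{\tau}\prod_{j\in I}(\lambda-k_j)\prod_{j\notin I}(\lambda+k_j).\tag{13}$$

The bound state $\Psi(k_j)$ is a nonzero constant multiple of $\Psi(-k_j)$. The coefficients of $p$, the function $u$, and their $x$-derivatives are smooth functions of $y_j=\tanh\theta_j$ on the closed cube $[-1,1]^N$.

Call a function *localized on line $j$* if it and each of its $x$-derivatives are bounded by a polynomial in $|t|$ times $e^{-c|x+4k_j^2t|}$. Let $\mathcal E\subset\mathcal R$ be the class with the bound $Ce^{-c(|t|+|x|)}$ instead. The usual asymptotic analysis of Eq. (12) shows that $u$ has the form (8) at $\varepsilon=0$. The remainder and its derivatives with respect to the soliton parameters lie in $\mathcal E$. Three further properties follow from the definitions.

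- $\mathcal R$ is closed under $\partial_x$ and under multiplication. For a product, use Eq. (7) with $a/2$ for each factor.
- The product of two functions localized on different lines lies in $\mathcal E$.
- The product of an element of $\mathcal R$ and a function localized on a line lies in $\mathcal E$.

Let $\mathcal L\eta=\eta_t-\eta_{xxx}-6(u\eta)_x$. Let $\mathcal T$ be the $2N$-dimensional space of solutions of $\mathcal L\eta=0$ obtained by differentiating $u$ with respect to its parameters. The main linear fact is the following.

*If $F\in\mathcal R$, then $\mathcal L\eta=F$ has exactly one solution in $\chi\mathcal T+\mathcal R$.*

The tools are the completeness of squared eigenfunctions [13, 14] and exponential weights [15, 16]. The required form of them is derived here.

By the Lax pair, $\mathcal L\,\partial_x\Psi^2=0$, and $\Psi^2$ solves the adjoint equation. Let $\mathcal P$ be the differential operator obtained from $p(\lambda)^2$ by putting the coefficients on the left and replacing $\lambda$ by $\partial_x/2$. It maps $e^{2\lambda x+8\lambda^3t}$ to $\Psi^2$. With $\mathcal L_0=\partial_t-\partial_x^3$, it follows that

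$$\mathcal L\,\partial_x\mathcal P=\partial_x\mathcal P\,\mathcal L_0,\qquad \mathcal P^\dagger\mathcal L=\mathcal L_0\,\mathcal P^\dagger .\tag{14}$$

Put $d(\lambda)=\prod_j(\lambda^2-k_j^2)$ and $g(\lambda)=\Psi(\lambda;x)\Psi(-\lambda;x')$, at equal times. On a vertical line to the right of $k_N$,

$$\frac1{2\pi i}\int\frac{g(\lambda)^2}{\lambda\,d(\lambda)^2}\,d\lambda=\begin{cases}1,&x>x',\\0,&x<x'.\end{cases}\tag{15}$$

For $x<x'$, close the contour to the right. For $x>x'$, the integral is the sum of all residues, and this sum is unchanged if $g(\lambda)$ is replaced by $g(-\lambda)$. The difference $g(\lambda)-g(-\lambda)$ vanishes at $0$ and at $\pm k_j$, so its square contributes no residue. Thus $g(\lambda)^2$ may be replaced by $g(\lambda)g(-\lambda)$. This is a monic polynomial of degree $4N$, and the sum is 1.

Apply the kernel (15) to a test function $f$, differentiate in $x$, and move the contour to $\operatorname{Re}\lambda=a/2$, where $0<a<2k_1$. With $\langle f,g\rangle=\int fg\,dx$, the result is

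$$f=\partial_x\mathcal P\,\mathcal C\,\mathcal P^\dagger f+\sum_{i=1}^{2N}V_i\,\langle Y_i,f\rangle .\tag{16}$$

Here $\mathcal C$ multiplies $e^{2\lambda x}$ by $1/(2\lambda d^2)$ on that contour. The sum comes from the double poles at $\lambda=k_j$. The $Y_i$ are $\Psi(-\lambda)^2$ and its $\lambda$-derivative at these points. They solve the adjoint equation, and $\mathcal LV_i=0$. By density, Eq. (16) holds in the weighted spaces of Eq. (7).

The $V_i$ span $\mathcal T$. Indeed, for $V\in\mathcal T$ and small $\lambda>0$, the pairing $\langle\Psi(-\lambda)^2,V\rangle$ is independent of $t$. As $t\to-\infty$, it is bounded by a polynomial in $|t|$ times $e^{8\lambda(k_1^2-\lambda^2)t}$. It therefore vanishes, and by analyticity it also vanishes on the contour when $a$ is small. Eq. (16) then places $V$ in the span of the $V_i$, and the dimensions agree.

Eq. (13) gives $|p(\pm k_j)|\le C\min(1,e^{\mp2\theta_j})$. The two functions $Y_i$ attached to $k_j$ are constant multiples of

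$$p(k_j)p(-k_j)\qquad\text{and}\qquad p(k_j)\big[(x+12k_j^2t)\,p(-k_j)+p'(-k_j)\big].$$

Both are bounded by $C(1+|t|)\min(1,e^{-\theta_j})$. Eq. (7), with $a$ small, now yields

$$\langle Y_i,F\rangle=O(e^{-c|t|})\qquad(F\in\mathcal R).\tag{17}$$

By Eqs. (14) and (16), a solution of $\mathcal L\eta=F$ is

$$\eta=\partial_x\mathcal P\,\mathcal C\int_{-\infty}^te^{(t-t')\partial_x^3}\,(\mathcal P^\dagger F)(t')\,dt'+\sum_iV_i\int_{-\infty}^t\langle Y_i,F\rangle\,dt' .\tag{18}$$

It does not depend on the small number $a$, since no pole is crossed when $a$ varies. In the norms of Eq. (7), $e^{t\partial_x^3}$ is bounded by $e^{a^3t}$ for $t\ge0$. The other operators are bounded uniformly in $t$, with a finite loss of derivatives. As $a^3<\min(b,a^2)$, the first term lies in $\mathcal R$. By Eq. (17), the second lies in $\chi\mathcal T+\mathcal E$.

For uniqueness, suppose that $\eta\in\chi\mathcal T+\mathcal R$ and $\mathcal L\eta=0$. Then $\mathcal P^\dagger\eta$ solves the Airy equation, so its norm at time $t$ is at most $Ce^{a^3(t-t')+bt'}$ for every $t'<\min(t,0)$. Letting $t'\to-\infty$ shows that it vanishes. The constants $\langle Y_i,\eta\rangle$ vanish by Eq. (17), and Eq. (16) gives $\eta=0$.

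Statement (A) now follows by induction. Suppose that $k^+$, $\xi^+$ and $r$ have been chosen through order $n-1$, and insert Eq. (8) in Eq. (1). For $|t|\ge1$, each solitary wave solves the equation by itself. The error of order $n$ thus consists of products of different solitons, of terms containing lower coefficients of $r$, and of localized terms supported in $|t|\le1$. It belongs to $\mathcal R$.

The linear result removes this error by a unique correction $\varepsilon^n(\chi V+r')$, with $V\in\mathcal T$ and $r'\in\mathcal R$. Parametrize $u$ by its outgoing wave numbers and positions. Modulo $\mathcal E$, the term $\chi V$ is then the variation of $\chi\sum_j\varphi_j$ under a change of these parameters. It is absorbed by adding terms of order $\varepsilon^n$ to $k^+$ and $\xi^+$. These terms are unique, because a nonzero variation does not decay along the soliton lines. This proves (A).

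One direction of (B) is immediate. A local transformation preserves the linear terms of Eq. (1), and hence $v$. It maps $W$ to the solitary wave of the new equation, by uniqueness of the latter. It therefore maps Eq. (8) to an expression of the same form with the same $k^+$ and $\xi^+$.

For the converse, consider two equations that agree through order $n-1$, and whose terms of order $n$ differ by $P$. Their solutions first differ by $\varepsilon^n\eta$, where $\mathcal L\eta=P(u)$ and

$$\begin{aligned}\eta\in{}&(1-\chi)\sum_j\big(Z_j+t\,\delta v_j\,\varphi_j'\big)\\&+\chi\sum_j\Big(Z_j+t\,\delta v_j\,\varphi_j'+\delta k_j\frac{\partial\varphi_j}{\partial k_j}-\delta\xi_j\,\varphi_j'\Big)+\mathcal R .\end{aligned}\tag{19}$$

The two sums are centered on the incoming and outgoing KdV solitons, respectively. The even function $Z_j$ and the number $\delta v_j$ are the changes in the shape and velocity of a single wave. By the uniqueness proved above, the *response* $(\delta v,\delta k,\delta\xi)$ is linear in $P$ and independent of $P_1,\dots,P_{n-1}$. This is why no integrability assumption is needed.

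The function $e_j=-2p(k_j)p(-k_j)/\prod_{i\ne j}(k_i^2-k_j^2)$ solves the adjoint equation. By Eq. (13), it tends exponentially to $\varphi_j$ as $t\to\pm\infty$. Integrate $\frac d{dt}\langle e_j,\eta\rangle=\langle e_j,P(u)\rangle$ over time, and use $\langle\varphi,\partial_k\varphi\rangle=8k^2$. The terms $\langle\varphi_j,Z_j\rangle$ cancel, leaving the familiar formula of soliton perturbation theory [17]:

$$8k_j^2\,\delta k_j=\int_{-\infty}^{\infty}\langle e_j,P(u)\rangle\,dt .\tag{20}$$

Three kinds of $P$ have explicit responses.

The first kind comes from the KdV hierarchy, $K_i=u_{2i+1}+\dots$, for which $K_i(\varphi)=\kappa^i\varphi'$. For $P=K_{n+1}$, one has $\eta=tK_{n+1}(u)$. Hence $\delta v=\kappa^{n+1}$ and $\delta k=\delta\xi=0$.

The second kind is $P=\mathcal AQ\equiv Q'[K]-K'[Q]$, where the primes denote Fréchet derivatives. This is the change in $P_n$ caused by the transformation $\tilde w=w+\varepsilon^nQ$. Its response is zero.

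The third kind comes from the nonlocal terms used in [2]. Let $T_j$ be the KdV conserved density of weight $2j+2$, with $\partial_tT_j=\partial_x\Phi_j$. Normalize it by $T_0=u$ and, for $j\ge1$, $T_j=u_{j-1}^2+{}$terms of higher degree. The trace formulas [18] give $\int T_j(\varphi)\,dz=m_jk^{2j+1}$ with $m_j\neq0$. In particular, $m_0=4$ and $m_1=16/3$. For $i+j=n-1$, define

$$\Gamma_{ij}\equiv\mathcal L\Big(K_i\int_{-\infty}^xT_j\Big)=K_i\Phi_j-3(K_i)_{xx}T_j-3(K_i)_x(T_j)_x-K_i(T_j)_{xx}-6uK_iT_j .\tag{21}$$

This is a differential polynomial of weight $2n+5$ with no linear term. Near soliton $l$, the function $K_i\int_{-\infty}^x T_j$ tends to the sum of two parts. One is its single-soliton value. The other is $\kappa_l^i\varphi_l'$ times the sum of $m_jk^{2j+1}$ over the solitons to the left.

Add an element of $\mathcal T$ that translates the solitons, so as to cancel the multiples of $\varphi_l'$ at $t=-\infty$. Since the collision reverses the order of the solitons, Eq. (19) holds with $\delta v=\delta k=0$ and

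$$\delta\xi_l=m_j\kappa_l^i\Big(\sum_{l'<l}k_{l'}^{2j+1}-\sum_{l'>l}k_{l'}^{2j+1}\Big).\tag{22}$$

A general $P$ is reduced to these three kinds with the help of symbols, as in [19]. The symbol of $u_{p_1}\cdots u_{p_m}$ is the average of $\zeta_1^{p_1}\cdots\zeta_m^{p_m}$ over permutations of the variables. If $Q$ is homogeneous of degree $m$ with symbol $\hat Q$, then $\mathcal AQ$ has parts of degrees $m$ and $m+1$. The first part has symbol $-G_m\hat Q$, where

$$G_m=(\zeta_1+\dots+\zeta_m)^3-\zeta_1^3-\dots-\zeta_m^3 .$$

A term whose symbol is divisible by $G_m$ can therefore be removed at the cost of terms of higher degree. The claim is that every $P$ of weight $2n+5$ can be written as

$$P=cK_{n+1}+\mathcal AQ+\sum_{i+j=n-1}c_{ij}\Gamma_{ij}+\tilde P .\tag{23}$$

Here either $\tilde P=0$, or the lowest part of $\tilde P$ has degree $m$ with $4\le m\le n+2$ and a symbol that is not divisible by $G_m$.

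The linear term is removed by $K_{n+1}$. The quadratic symbol is odd and symmetric, hence divisible by $\zeta_1+\zeta_2$. At $\zeta_2=0$, the quadratic symbol of $\Gamma_{n-1,0}$ equals $-\frac32\zeta_1^{2n+1}$. After a multiple of $\Gamma_{n-1,0}$ is subtracted, the symbol is thus divisible by $G_2=3\zeta_1\zeta_2(\zeta_1+\zeta_2)$, and it can be removed.

Since $G_3=3(\zeta_1+\zeta_2)(\zeta_1+\zeta_3)(\zeta_2+\zeta_3)$, a cubic symbol can be removed once it vanishes at $\zeta_3=-\zeta_2$. Its restriction to that plane is a form of degree $2n-1$, odd in $\zeta_1$ and even in $\zeta_2$. For $j\ge1$, the lowest part of $\Gamma_{ij}$ is cubic, with restriction

$$-(\zeta_1^2-\zeta_2^2)\,\zeta_1^{2i+1}(-\zeta_2^2)^{j-1}.$$

These restrictions span all such forms that vanish at $\zeta_1=\zeta_2$. The one remaining direction is supplied by $Q_*=u_{2n}+B$, where $B$ is quadratic with symbol

$$\hat B=\frac{(\zeta_1+\zeta_2)^{2n}-\zeta_1^{2n}-\zeta_2^{2n}}{\zeta_1\zeta_2}.$$

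The symbol of $\mathcal Au_{2n}$ is $G_2\hat B$. Hence $\mathcal AQ_*$ is purely cubic, with symbol

$$2\sum_{\rm cyclic}\Big[(\zeta_1+\zeta_2)\hat B(\zeta_1+\zeta_2,\zeta_3)-(\zeta_1+\zeta_2+\zeta_3)\hat B(\zeta_1,\zeta_2)\Big].\tag{24}$$

At $(1,1,-1)$, this equals $2\cdot4^n-2(4^n+2)=-4\ne0$. Thus all cubic terms can be removed. In higher degrees, remove divisible symbols for as long as possible. The weight bounds the degree by $n+2$, so the process stops and Eq. (23) follows.

The same calculation shows that $\mathcal A$ is injective in weight $2n+2$. If $\mathcal AQ=0$, the quadratic terms force $Q$ to be a multiple of $Q_*$ plus terms of degree at least three. The value of the cubic symbol at $(1,1,-1)$ forces that multiple to vanish. The lowest remaining part satisfies $G_m\hat Q=0$, so $Q=0$.

The decisive step is that $\tilde P$ is visible in the fastest soliton.

*If $\tilde P\ne0$ has lowest degree $m$, then its response has $\delta k_N\ne0$ for some collision of $N=m+1$ solitons.*

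The argument extracts the value of the symbol on the resonant set $G_m=0$. Such values are the obstructions to integrability of Zakharov and Schulman [20].

Suppose that $\delta k_N=0$ for all incoming data. Regard $F=e_N\tilde P(u)$ as a function of $\theta\in\mathbb R^N$, with $\partial_x=\sum_jk_j\partial_j$ and $\partial_j=\partial/\partial\theta_j$. It is smooth in $y$ on the closed cube. Since $\partial_j=(1-y_j^2)\partial_{y_j}$, the operator $\partial_j(\partial_j^2-4)$ equals $(1-y_j^2)^2$ times a differential operator with polynomial coefficients in $y_j$. Therefore

$$\tilde F\equiv\prod_j\partial_j(\partial_j^2-4)\,F=O\big(e^{-4\sum_j|\theta_j|}\big).\tag{25}$$

For large $|t|$, the function $F$ agrees modulo $\mathcal E$ with the odd function $\varphi_N\tilde P(\varphi_N)$. The integrand of Eq. (20) and its derivatives in the phases $\gamma_j$ thus decay exponentially, locally uniformly in $\gamma$. Differentiating Eq. (20) in the $\gamma_j$ shows that $\tilde F$ has zero integral over every plane parallel to the vectors $(k_j)$ and $(k_j^3)$.

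Now choose wave numbers and signs $\sigma_j=\pm1$ such that

$$\sum_j\sigma_jk_j=\sum_j\sigma_jk_j^3=0.\tag{26}$$

The weight $e^{-2\sigma\cdot\theta}$ is constant on each of these planes. By Eq. (25) and Fubini's theorem,

$$\int_{\mathbb R^N}e^{-2\sigma\cdot\theta}\,\tilde F\,d\theta=0.\tag{27}$$

This integral can also be evaluated directly. In one variable, let $f$ be smooth in $\tanh\theta$, and put $z=e^{2\sigma\theta}$. Integration by parts gives

$$\int e^{-2\sigma\theta}\,\partial_\theta(\partial_\theta^2-4)f\,d\theta=-8\sigma\,\frac{df}{dz}\Big|_{z=0}.$$

Eq. (27) therefore says that the coefficient of $z_1\cdots z_N$ in the Taylor series of $F$ vanishes, where $z_j=e^{2\sigma_j\theta_j}$.

By Eq. (12), $u=\sum_jb_jz_j+O(|z|^2)$ with all $b_j>0$. Likewise $e_N=z_N(b_0+O(|z|))$ with $b_0\ne0$. On $z_j$, the derivative $\partial_x$ acts as multiplication by $\zeta_j=2\sigma_jk_j$. As $\tilde P$ starts in degree $N-1$, the coefficient in question is $m!\,b_0b_1\cdots b_m$ times its lowest symbol at $(\zeta_1,\dots,\zeta_m)$.

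That symbol thus vanishes at every real zero of $G_m$ at which $|\zeta_1|,\dots,|\zeta_m|$ are nonzero, distinct and smaller than $|\zeta_1+\dots+\zeta_m|$. The point $(1,5,-7,-8,0,\dots,0)$ is a real zero of $G_m$ at which the gradient is nonzero. The admissible points are dense in the real hypersurface near it, so the symbol vanishes on an open piece of this hypersurface.

For $m\ge4$, the polynomial $G_m$ is irreducible over $\mathbb C$. Indeed, its singular points satisfy $\zeta_j^2=(\zeta_1+\dots+\zeta_m)^2$ for every $j$, so they form a finite set in projective space. Two factors would instead have common zeros of dimension at least $m-3\ge1$. It follows that $G_m$ divides the symbol, contrary to the choice of $\tilde P$.

The proof of (B) can now be completed. Suppose that the trajectories agree through order $n$. By induction, a local transformation makes the equations agree through order $n-1$. Write their difference in order $n$ as in Eq. (23).

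The case $N=1$ gives $\delta v=0$, hence $c=0$. Equality of the trajectories then means that $\delta k_N=\delta\xi_N=0$. Only $\tilde P$ contributes to $\delta k_N$, and $m+1\le n+3$, so $\tilde P=0$. For $N=2$, Eq. (22) now gives

$$\sum_{i+j=n-1}c_{ij}\,m_j\,(4k_2^2)^i\,k_1^{2j+1}=0$$

for all $k_1<k_2$, so every $c_{ij}$ vanishes. Thus $P=\mathcal AQ$, and a further local transformation removes it. Uniqueness follows from the injectivity of $\mathcal A$. This proves (B).

The proof also counts the invariants. Let $\nu(m)$ be the number of partitions of $m$ into parts larger than one. Given the lower orders, the trajectories in order $n$ carry exactly $\nu(2n+5)-\nu(2n+2)$ independent parameters. For $n=1,2,3,4$, these numbers are 2, 4, 7 and 12.

Statement (C) requires one more response. For $n=2$, the remainder $\tilde P$ is a multiple of $u^3u_1$. It is easier to work with

$$P_*=\partial_xh',\qquad h=u^2R_0,\qquad h'\equiv\frac{\delta}{\delta u}\int h\,dx=5u^4+8uu_1^2+8u^2u_2 .\tag{28}$$

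Here $\delta v=0$ and $\mathcal HZ=h'(\varphi)$. Since $h(\varphi)=0$ and $\mathcal H\partial_\kappa\varphi=-\varphi$, one has $\langle\varphi,Z\rangle=-\partial_\kappa\int h(\varphi)=0$. Also, $\int h'(\varphi)=\int\varphi^2(3\varphi^2+\varphi'')=\kappa\int\varphi^3$. Pairing the equation for $Z$ with 1 gives

$$\int Z\,dz=\int\varphi^3dz=\tfrac{128}{15}k^5 .\tag{29}$$

After a translation in $t$ and $x$, the two-soliton solution is generated by

$$\tau=k_-\cosh\vartheta_++k_+\cosh\vartheta_-,\qquad k_\pm=k_2\pm k_1,\qquad\vartheta_\pm=\theta_2\pm\theta_1,\tag{30}$$

with $\theta_j=k_j(x+4k_j^2t)$. Under $(t,x)\to(-t,-x)$, the function $u$ and the squared bound states $e_j$ are even, whereas $P_*(u)$ is odd. Eq. (20) gives $\delta k_j=0$.

To find $\delta\xi_j$, use $Y=-\int_x^\infty\partial_{k_j}u\,dx'$. This function solves the adjoint equation and decays to the right of the solitons, so it obeys Eq. (17). Moreover,

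$$\frac d{dt}\langle Y,\eta\rangle=-\partial_{k_j}\int h(u)\,dx.$$

For large $|t|$, it equals $-\int_x^\infty\partial_k\varphi_j$, with $\partial_k$ taken at fixed $z$, plus multiples of $\varphi_1$ and $\varphi_2$. These multiples are orthogonal to $\eta$ in the limit, because $\langle\varphi,Z\rangle=\langle\varphi,\varphi'\rangle=0$. The first term tends to $-4$ on the left of soliton $j$ and to 0 on its right. Its pairing with $Z_j$ is the same at both ends. Hence

$$8k_j^2\,\delta\xi_j+4s_j\int Z_l\,dz=-\frac{\partial M}{\partial k_j},\qquad M=\iint u^2R_0\,dx\,dt .\tag{31}$$

The integral $M$ is elementary. By Jacobi's identity for determinants,

$$R_0=u^2(u+\partial_x^2\log u)=4\tau^{-3}\det\big(\partial_x^{i+j}\tau\big)_{i,j=0}^2.$$

For Eq. (30), the determinant is $16k_1^2k_2^2\Delta^2\tau$. Also, $dx\,dt=d\vartheta_+d\vartheta_-/(8k_1k_2\Delta)$. Denote integration over the $\vartheta$-plane by $\langle\cdot\rangle$. Using $\langle\tau_{xx}\tau_x^2\tau^{-5}\rangle=\frac53\langle\tau_x^4\tau^{-6}\rangle$, one obtains

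$$M=8k_1k_2\Delta\,\langle u^2\tau^{-2}\rangle=8k_1k_2\Delta\Big(4\langle\tau_{xx}^2\tau^{-4}\rangle-\tfrac{28}3\langle\tau_x^4\tau^{-6}\rangle\Big).\tag{32}$$

The substitution of $e^{2\theta_1}$ and $e^{2\theta_2}$ as variables gives $J\equiv\langle\tau^{-2}\rangle=\Lambda/(k_1k_2)$. Let $D=k_2\partial_{k_2}-k_1\partial_{k_1}$ act at fixed $\vartheta_\pm$, and put $f=\sinh\vartheta_++\sinh\vartheta_-$. Then

$$\tau_x=\Delta f,\qquad f_x=D\tau,\qquad D^2\tau=\tau,\qquad DJ=-4/\Delta,\qquad D\Delta=2(k_1^2+k_2^2).$$

Differentiation under the integral and integration by parts yield

$$\begin{aligned}&\langle\tau_{xx}^2\tau^{-4}\rangle=\tfrac16\Delta^2(D^2+2)J=\tfrac43(k_1^2+k_2^2)+\tfrac13\Delta^2J,\\&\langle f^2\tau^{-4}\rangle=-\frac{DJ}{6\Delta}=\frac2{3\Delta^2},\qquad\langle f^4\tau^{-6}\rangle=-\frac3{20\Delta}D\langle f^2\tau^{-4}\rangle=\frac{2(k_1^2+k_2^2)}{5\Delta^4}.\end{aligned}$$

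Consequently,

$$M=\tfrac{64}5k_1k_2\Delta(k_1^2+k_2^2)+\tfrac{32}3\Delta^3\Lambda .\tag{33}$$

In Eq. (31), the terms proportional to $k_l^5$ cancel against Eq. (29). The response of $P_*$ is therefore

$$\delta\xi_j=-s_j\Big[\frac{8\Delta^2\Lambda}{k_j}+\tfrac{16}3k_l(k_1^2+k_2^2)\Big].\tag{34}$$

The logarithm shows that $P_*$ is independent of the first three kinds of terms in Eq. (23). For $n=2$, it may thus replace $\tilde P$.

The terms quadratic in the $\alpha_i$ are handled by comparison with an integrable equation. For $n=1$, Eq. (23) reads $P_1=\alpha_4K_2+a_3\Gamma_{00}+\mathcal AQ$, where $\Gamma_{00}=-3(u^2u_1+uu_3+u_1u_2)$. Let $U(t,y)$ solve $U_t=K(U)+\varepsilon\alpha_4K_2(U)\equiv\partial_y\Phi$, and set

$$w(t,x)=U(t,y),\qquad x=y-\varepsilon a_3\int_{-\infty}^yU\,dy' .\tag{35}$$

Then $\partial_y=(1-\varepsilon a_3w)\partial_x$ and $w_t=\partial_y\Phi+\varepsilon a_3\Phi w_x$. This equation has the form (1), with first-order term $\alpha_4K_2+a_3\Gamma_{00}$. It inherits all the KdV conservation laws. By Eq. (35), its two-soliton collisions preserve the wave numbers, and its phase shifts are exactly those of KdV plus $4\varepsilon s_ja_3k_l$.

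A local transformation converts it into an equation with the same $P_1$ as Eq. (1), without changing these properties. The converted equation has $\mu=0$. In second order, Eq. (1) differs from it by

$$cK_3+\mathcal AQ+c_{10}\Gamma_{10}+c_{01}\Gamma_{01}+c_*P_* .$$

The part of Eq. (3) that is linear in the $\beta_i$ vanishes on the first four terms, which Kodama's transformation reduces to the Normal Form. On

$$P_*=20u^3u_1+8u_1^3+32uu_1u_2+8u^2u_3$$

it equals $-5$. Hence $c_*=-\mu/5$, and Eqs. (22) and (34) give Eq. (10). This proves (C). The four responses involved are independent, so through second order one and two solitons already determine the equation up to a local transformation.

The amplitudes that were computed numerically in [5, 6] can now be written down. Direct expansion verifies that

$$\begin{aligned}-3\,\partial_xR_0&=\Gamma_{00}+\mathcal A(u_2+u^2),\\ 5\,\partial_x(uR_0)&=P_*+\Gamma_{01}-\tfrac13\mathcal A(u_4+8uu_2+6u_1^2+u^3).\end{aligned}\tag{36}$$

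By Eqs. (22) and (34), the solution of Eq. (4) that vanishes at $t=-\infty$ tends to $\sum_jA_j\varphi_j$ along the soliton lines, with

$$\begin{aligned}A_j&=\tfrac43\Big(\sum_{l<j}k_l-\sum_{l>j}k_l\Big)&&(R=R_0,\ \text{any }N),\\ A_j&=s_j\Big(\frac{8\Delta^2\Lambda}{5k_j}+\tfrac{16}{15}k_lk_j^2\Big)&&(R=uR_0,\ N=2).\end{aligned}\tag{37}$$

The first formula is implicit in Kodama's transformation. The second contains the contribution of the obstacle, which that transformation cannot produce. In both two-soliton cases, the fast line carries a soliton and the slow line an anti-soliton.

The results say little about the wake in $x>-\delta t$ beyond the bound (7), but (B) shows that it contains no independent information. If the fastest solitons of two equations follow the same trajectories, then the complete solutions (8), including their wakes, are related by a local transformation. In particular, if the fastest soliton always emerges with its original wave number and its KdV phase shift, then Eq. (1) is locally equivalent to the Normal Form, and no collision emits radiation in any order.

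**REFERENCES**

1. Kodama, Y., Phys. Lett. **112A**, 193-196 (1985).
2. Hiraoka, Y. and Kodama, Y., Normal form and solitons, arXiv:nlin/0206021 (2002).
3. Marchant, T. R. and Smyth, N. F., IMA J. Appl. Math. **56**, 157-176 (1996).
4. Marchant, T. R., Chaos, Solitons & Fractals **22**, 261-270 (2004).
5. Zarmi, Y., Inelastically generated solitons and anti-solitons in the perturbed KdV equation, arXiv:0710.0467 (2007).
6. Zarmi, Y., Coupled system description of perturbed KdV equation, arXiv:0805.4281 (2008).
7. Martel, Y. and Merle, F., Ann. of Math. **174**, 757-857 (2011).
8. Muñoz, C., On the inelastic 2-soliton collision for gKdV equations with general nonlinearity, arXiv:0903.1240 (2009).
9. Killip, R., Murphy, J. and Visan, M., The scattering map determines the nonlinearity, arXiv:2207.02414 (2022).
10. Kodama, Y. and Taniuti, T., J. Phys. Soc. Jpn. **45**, 298-310 (1978).
11. Veksler, A. and Zarmi, Y., Physica D **217**, 77-87 (2006).
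12. Hirota, R., Phys. Rev. Lett. **27**, 1192-1194 (1971).
13. Sachs, R. L., SIAM J. Math. Anal. **14**, 674-683 (1983).
14. Hărăguş-Courcelle, M. and Sattinger, D. H., Z. Angew. Math. Phys. **49**, 436-469 (1998).
15. Pego, R. L. and Weinstein, M. I., Commun. Math. Phys. **164**, 305-349 (1994).
16. Mizumachi, T., Asymptotic stability of N-solitons of the FPU lattices, arXiv:0906.1320 (2009).
17. Karpman, V. I. and Maslov, E. M., Sov. Phys. JETP **46**, 281-291 (1977).
18. Zakharov, V. E. and Faddeev, L. D., Funct. Anal. Appl. **5**, 280-287 (1971).
19. Sanders, J. A. and Wang, J. P., J. Differential Equations **147**, 410-434 (1998).
20. Zakharov, V. E. and Schulman, E. I., Physica D **1**, 192-202 (1980).
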